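\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}

\begin{document}
\title{Holography for monopoles on hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-abelian $SU(2)$ monopole of given mass on any conformally compact hyperbolic three-manifold is determined by its holographic image on the conformal boundary, up to gauge equivalence and a flat $\bbZ_2$ twist. If the manifold is not hyperbolic space, the curvature of the image on any open subset of one boundary component of positive charge is enough, and it also determines the mass.
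\end{abstract}

\maketitle

\section{Introduction}
Holography asks for a field on a hyperbolic manifold to be recovered from its limit on the conformal boundary. In the AdS/CFT correspondence \cite{WitAnt} the question is posed on quotients of hyperbolic space as well as on hyperbolic space itself. For monopoles there is little reason to expect a positive answer, since the non-abelian part of the field decays and only a $U(1)$ connection survives at infinity.

Monopoles on $\bbH^3$ were introduced by Atiyah \cite{AtiMag}. Braam \cite{BraMag} constructed monopoles and studied their moduli spaces on conformally compact three-manifolds, with hyperbolic manifolds as the main examples. Braam and Austin \cite{BAuBou} discovered that an $SU(2)$ monopole of half-integer mass on $\bbH^3$ is determined by its connection at infinity. Norbury \cite{NorBou} proved this for every mass by means of a 2-point function, and Murray, Norbury and Singer \cite{MNSHyp} gave a second proof. Boundary values for $SU(N)$ are studied in \cite{ChaDis}. These results on boundary values all concern $\bbH^3$, and they depend on a compact spectral curve or on a finite set of matrices. Neither is available for a manifold with infinite fundamental group. The lift of the monopole to $\bbH^3$ then has infinite energy and need have no limit along the limit set. Moreover, if the domain of discontinuity is disconnected, as it is for quasi-Fuchsian and acylindrical manifolds, the connection at infinity gives no direct information about geodesics that join different components. In this paper we prove the holographic principle on all of these manifolds, by using a closed geodesic in place of the spectral curve.

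We first fix the terminology. Let $M=\bbH^3/\Gamma$ be a complete, connected, oriented hyperbolic three-manifold. Its conformal boundary is the Riemann surface $\Omega/\Gamma$, where $\Omega\subset S^2_\infty$ is the domain of discontinuity. We call $M$ {\em conformally compact} if $\Omega\neq\emptyset$ and $(\bbH^3\cup\Omega)/\Gamma$ is compact, and a {\em solid torus} if $\Gamma$ is generated by one loxodromic element. A monopole on $M$ is a smooth solution of
\[ d_A\Phi=*F_A, \]
where $A$ is a connection on an $SU(2)$ bundle $E$ and $\Phi$ is a section of the adjoint bundle, normed by $|\Phi|^2=-\frac12{\rm tr}\,\Phi^2$. It is {\em abelian} if its lift to $\bbH^3$ is a sum of two $U(1)$ monopoles, and {\em non-abelian} otherwise.

\begin{defn}\label{def:reg}
Let $S$ be a compact component of the conformal boundary, with defining function $y$. A monopole is {\bf regular at $S$} if $|F_A|=O(y^{1+\epsilon})$ near $S$ for some $\epsilon>0$, and $|\Phi|$ tends at $S$ to a constant $m>0$, called the {\bf mass} at $S$.
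\end{defn}

The norm is the hyperbolic one, so this is a pointwise form of finite energy. The decay holds for the circle invariant instantons of \cite{AtiMag,BraMag}, and for arbitrary mass it follows from the usual asymptotic conditions \cite[Section 3]{NorAsy}. A regular monopole extends continuously to $S$. The eigenline $\ell\subset E|_S$ on which $i\Phi=-m$ inherits a $U(1)$ connection $A_\infty$, the {\em holographic image} of the monopole. We write $F_\infty$ for its curvature and call $k=-\deg\ell$ the {\em charge} at $S$.

\begin{thm}\label{th:main}
Let $S$ be a compact component, of genus $g$, of the conformal boundary of $M$, and suppose that $g\geq2$ or that $M$ is a solid torus. Let $(A,\Phi)$ and $(A',\Phi')$ be monopoles on $M$ that are regular at $S$, the first being non-abelian and of charge $k>1-g$ at $S$. If $F_\infty=F'_\infty$ on a non-empty open subset of $S$, then the monopoles have the same mass, and they are gauge equivalent after one of them is twisted by a character $\Gamma\to\{\pm1\}$.
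\end{thm}

Nothing is assumed about the other ends of $M$, or about the growth of the fields there. When $M$ is conformally compact the condition on the charge holds automatically on some boundary component, and we obtain the following.

\begin{thm}\label{th:cc}
Let $M\neq\bbH^3$ be a conformally compact hyperbolic three-manifold. Suppose that two monopoles on $M$ are regular at every boundary component and that their holographic images have the same curvature.

(i) If one of them is non-abelian, they are gauge equivalent up to a twist by a character $\Gamma\to\{\pm1\}$. In particular, the associated $SO(3)$ monopoles are gauge equivalent.

(ii) If both are abelian and their masses agree, their lifts to $\bbH^3$ are gauge equivalent.
\end{thm}

The remaining case $M=\bbH^3$, with the mass given, is the theorem of \cite{NorBou}. The ambiguities in the statement cannot be removed. A twist by $\pm1$ does not change $F_\infty$. For a $U(1)$ monopole, neither does a twist by a flat line bundle or the addition of a constant to $\Phi$.

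The proof starts from a holomorphic function $\psi$ whose squared modulus is the 2-point function of \cite{NorBou}. Let $D$ be a component of $\Omega$ lying over $S$. On the geodesic from $w\in D$ to $z\in D$ we have $\psi=\beta\alpha$, where $\alpha$ is the solution of the scattering equation that decays at $z$ and $\beta$ takes the leading coefficient of a solution at $w$. The curvature $F_\infty$ determines $\psi$, so the two monopoles satisfy $\beta\alpha=\beta'\alpha'$. This step, in Section~\ref{sec:2pt}, is a local version of arguments in \cite{MSiSpe,NorBou,MNSHyp}.

The main new step is to recover the two factors from their product. The factor $\alpha$ remains holomorphic as $w$ crosses the limit set, and $\beta$ remains holomorphic as $z$ does. In Section~\ref{sec:closed} we apply $\beta\alpha=\beta'\alpha'$ to geodesics that wind many times around a closed geodesic. This turns an identity in two variables into an identity in three independent variables, which produces a meromorphic isomorphism of the twistor bundles near the closed geodesic. In Section~\ref{sec:ext} we continue the isomorphism analytically and remove its singularities, and this is where the charge enters. The theorems are proved in Section~\ref{sec:rec}.

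Closed orbits play a comparable role in other inverse problems. Ceki\'c and Lefeuvre \cite{CLeHol} recover connections from their holonomy along closed geodesics, and De Simoi, Kaloshin and Leguil \cite{DKLMar} recover a normal form for an analytic billiard from orbits that stay a long time near a periodic one. We do not use their results.

\section{The 2-point function}\label{sec:2pt}
Fix $S$ and a component $D\subset\Omega$ over it. Let $G\subset\Gamma$ be the stabiliser of $D$, so that $S=D/G$. Since $S$ is compact, $\Lambda=\partial D$ is the limit set of $G$. If $g\geq2$ then $G$ is non-elementary. It then contains loxodromic elements, $\Lambda$ is perfect, and every $G$-orbit in $\Lambda$ is dense \cite{MasKle}. For a solid torus we may take $D=\bbC^*$. From now on monopoles are lifted to $\bbH^3$.

We recall the twistor construction \cite{HitMon,AtiMag,MSiSpe}. Use upper half space coordinates $(\zeta,y)$, with $({\rm Re}\,\zeta,{\rm Im}\,\zeta,-\ln y)$ positively oriented. The geodesic running from $w$ to $z$ is the point $(z,w)$ of
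\[ Z=\{(z,w)\in S^2_\infty\times S^2_\infty\ |\ z\neq w\}, \]
a complex surface with holomorphic coordinates $z$ and $\bar w$. For finite $z,w$ we parametrise the geodesic by
\begin{equation}\label{eq:geod}
\zeta=\frac{z+we^{-2t}}{1+e^{-2t}},\qquad y=\frac{|z-w|}{2\cosh t}.
\end{equation}
Then $(z,w,t)$ are coordinates on the unit tangent bundle. Its projection $\pi$ to $\bbH^3$ is given by (\ref{eq:geod}), and its contact form is $\theta=dt+{\rm Re}\big((dz+dw)/(z-w)\big)$.

The solutions of the scattering equation $(\partial_t^A-i\Phi)s=0$ along geodesics form a rank two bundle $\cE\to Z$ with trivial determinant. The Bogomolny equation makes $\cE$ holomorphic, a section being holomorphic when
\begin{equation}\label{eq:hol}
(\pi^*d_A-i\Phi\,\theta)s\equiv0\quad{\rm mod}\ dz,\ d\bar w.
\end{equation}
Replacing $d_A$ by $d$ and $-i\Phi$ by a real number $m$ defines a line bundle $L^m$, on which all orientation preserving isometries act. Its fibres consist of the multiples of $e^{-mt}$, and it has the local holomorphic frames
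\begin{equation}\label{eq:frame}
\exp\big(-mt+im\arg(z-w)\big).
\end{equation}
Put $Z_+=\{(z,w)\in Z\ |\ z\in D\}$ and $Z_-=\{(z,w)\in Z\ |\ w\in D\}$.

\begin{lemma}\label{th:ward}
A holomorphic isomorphism $u:\cE\to\cE'$ over $Z_+\cup Z_-$ is induced by a parallel isomorphism $E\to E'$ over $\bbH^3$ that takes $\Phi$ to $\Phi'$. In particular the lifted monopoles are gauge equivalent.
\end{lemma}
\begin{proof}
Let $p$ lie in the open half space bounded by a round disc in $D$. Every geodesic through $p$ has an end in the disc, so the sphere of these geodesics lies in $Z_+\cup Z_-$. Evaluation at $p$ trivialises $\cE$ and $\cE'$ holomorphically over the sphere. Hence $u$ is given there by a single linear map $u_p:E_p\to E'_p$. Since $u$ takes solutions to solutions, $\nabla_Xu_p=i(\Phi'u_p-u_p\Phi)$ for every unit vector $X$. Replacing $X$ by $-X$ shows that both sides vanish.

Monopoles are real analytic in local Coulomb gauges, by elliptic regularity. A local parallel section of an analytic connection continues along every path, so $u_p$ extends to $\bbH^3$, where it still intertwines the Higgs fields. Its unitary part, multiplied by a constant, is an $SU(2)$ gauge transformation.
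\end{proof}

Now let the monopole be regular at $S$. Near a point of $D$ choose a gauge with $A_y=0$. For the tangential coordinates $j=1,2$, Definition~\ref{def:reg} gives $\partial_yA_j=O(y^{\epsilon-1})$, and $d_A\Phi$ has Euclidean norm $O(y^\epsilon)$. Thus $A$ is continuous and $\Phi$ is $C^1$ up to $y=0$, and $\Phi$ is parallel along $y=0$. Two gauges in which $A$ is continuous differ by a map that is $C^1$ up to the boundary. So $\ell$ and $A_\infty$ are well defined over $D$ and are $G$-equivariant. The continuous weak solutions of $\partial^{A_\infty}_{\bar z}e=0$ make $\ell$ a holomorphic line bundle, local frames being supplied by the Cauchy transform. In such a frame $F_\infty=\bar\partial\partial\ln|e|^2$, for the moment as a distribution.

Let $\ell_+\to Z_+$ and $\ell_-\to Z_-$ be the pull-backs of $\ell$ by $z$ and by $w$, with the holomorphic structures defined by the pulled back connections. Their local holomorphic frames are $e(z)$ and $e(w)/|e(w)|^2$. It is convenient to work with
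\[ V=\cE\otimes L^{-m}, \]
whose fibres consist of the solutions of $(\partial_t^A-i\Phi-m)v=0$.

\begin{lemma}\label{th:ab}
There are nowhere vanishing $G$-equivariant holomorphic maps
\[ \alpha:\ell_+\to V\ \ {\it over}\ Z_+,\qquad \beta:V\to\ell_-\ \ {\it over}\ Z_-, \]
characterised by $\lim_{t\to\infty}\alpha(e)=e$ and $\beta(v)=\lim_{t\to-\infty}v$.
\end{lemma}
\begin{proof}
For $t\geq0$ we have $|\zeta-z|\leq y$, and the Euclidean speed of the geodesic is $y$. Near $z\in D$ the equation for $v$ therefore reads
\[ \partial_tv=(i\Phi(z)+m)v+Qv,\qquad |Q|\leq Cy. \]
The matrix $i\Phi(z)+m$ is $0$ on $\ell_z$ and $2m$ on its orthogonal complement. For $e\in\ell_z$, the unique solution tending to $e$ is found by iterating
\begin{equation}\label{eq:volt}
v(t)=e-\int_t^\infty\exp\big((t-t')(i\Phi(z)+m)\big)Q(t')v(t')\,dt',
\end{equation}
in which the exponential has norm at most one. This defines $\alpha$. The equation has the same form near $w\in D$. Variation of constants and Gronwall's inequality show that every solution converges as $t\to-\infty$ to a vector of $\ell_w$, locally uniformly in $(z,w)$, and that some solution has non-zero limit. This defines $\beta$.

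Let $v$ be a local holomorphic section of $V$, and let $X$ be $\partial_{\bar z}$ or $\partial_w$ at fixed $t$. By (\ref{eq:hol}),
\[ Xv=-A(\pi_*X)v+\theta(X)(i\Phi+m)v. \]
Here $\theta(X)$ is independent of $t$. As $t\to-\infty$ we have $(i\Phi+m)v\to0$, and in Euclidean terms $\pi_*\partial_{\bar z}\to0$ and $\pi_*\partial_w\to\partial_\zeta$. Hence $\beta(v)$ is weakly annihilated by $\partial_{\bar z}$ and $\partial_w^{A_\infty}$, so $\beta$ is holomorphic. The transpose of $\alpha$ sends an element of $V^*$, a solution of the dual equation, to its limit as $t\to\infty$. It is holomorphic by the same argument.
\end{proof}

Define the line sub-bundles $V_+={\rm im}\,\alpha$ over $Z_+$ and $V_-=\ker\beta$ over $Z_-$. They correspond to the solutions of the scattering equation that decay at $z$ and at $w$. Over $Z_+\cap Z_-$ put
\[ \psi=\beta\alpha:\ell_+\to\ell_-. \]
Then $|\psi|^2$ is the 2-point function $\langle P_wP_z\rangle$ of \cite{NorBou}, and $\Sigma=\{\psi=0\}$ is the spectral curve.

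\begin{lemma}\label{th:diag}
The map $\psi$ extends holomorphically to $D\times D$, and is the identity on the diagonal. The curvature $F_\infty$ is real analytic.
\end{lemma}
\begin{proof}
Along a geodesic whose ends are close to a given point of $D$ we have $\int y\,dt=O(|z-w|)$. By (\ref{eq:volt}), $v=\alpha(e)$ satisfies $v(0)=e+O(|z-w|)$. In the same way $\beta(v)$ differs by $O(|z-w|)$ from the projection of $v(0)$ to $\ell_w$. So $\psi$ extends continuously by the identity. The extension is holomorphic in each variable by Riemann's theorem, and hence is holomorphic. In the frames $e(z)$ and $e(w)/|e(w)|^2$ it is a function $\psi_e$ with $\psi_e(z,z)=|e(z)|^2$, so $|e|^2$ is real analytic.
\end{proof}

The next argument is Calabi's polarisation \cite{CalIso}, applied to monopoles on $\bbH^3$ in \cite{BAuBou,NorBou,MNSHyp}. Primes refer to the second monopole, so $V'=\cE'\otimes L^{-m'}$.

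\begin{prop}\label{th:psi}
If $F_\infty=F'_\infty$ on a non-empty open set, there is a parallel unitary isomorphism $j:\ell\to\ell'$ over $D$ that identifies $\psi$ with $\psi'$.
\end{prop}
\begin{proof}
By analyticity the curvatures agree on $D$, so $J={\rm Hom}(\ell,\ell')$ is flat. The ratio $\psi'/\psi$ is a meromorphic section of the flat bundle ${\rm Hom}(J_z,J_w)$ over $D\times D$. Choose local holomorphic frames $e,e'$ related by a parallel unit section of $J$. Then $\psi_e=\psi'_{e'}$ on the diagonal. The diagonal is totally real, so this holds near the diagonal, where $\psi'/\psi$ is therefore parallel. Since $D\times D$ is connected, $\psi'/\psi$ is parallel everywhere. Fixing $z$ gives a parallel unit section $j$ of $J$ over $D$. The parallel sections $\psi'/\psi$ and $j(w)/j(z)$ agree on the diagonal, so they are equal.
\end{proof}

Assume from now on that the curvatures agree. The group $G$ acts on $j$ by a character $\chi:G\to U(1)$. Multiply the action of $G$ on $V'$ and $\ell'$ by $\chi^{-1}$, and use $j$ to identify $\ell'$ with $\ell$. Then $\alpha,\beta,\alpha',\beta'$ are all equivariant, and
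\begin{equation}\label{eq:basic}
\beta\alpha=\beta'\alpha'\quad{\rm over}\ Z_+\cap Z_-.
\end{equation}
We will look for a map $u:V\to V'$ such that
\begin{equation}\label{eq:u}
u\alpha=\alpha',\qquad \beta'u=\beta.
\end{equation}
Its determinant is a section of $L^{2(m-m')}$, with the action of $G$ multiplied by $\chi^{-2}$.

Suppose that $m=m'$ and $\chi^2=1$, so that determinants are functions. Off $\Sigma$ we have $V=V_+\oplus V_-$. For each $c\in\bbC^*$ there is therefore a unique solution $u_c$ of (\ref{eq:u}) over $(Z_+\cap Z_-)-\Sigma$ with
\[ \det u_c=c. \]
It is $G$-equivariant and meromorphic over $Z_+\cap Z_-$.

These data have a symmetry that we will use several times. Passing to dual bundles and exchanging $z$ with $\bar w$ interchanges $Z_+$ with $Z_-$, and $\alpha$ with the transpose of $\beta$. It replaces $u$ by its inverse transpose and leaves $g$ and $k$ unchanged.

\section{Closed geodesics}\label{sec:closed}
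Consider a meromorphic section, or a line sub-bundle, of a holomorphic bundle on $Z$, defined only over an open set $W$. We say that it {\em extends at} $p\in\overline W$ if there is a meromorphic section, or a meromorphic line sub-bundle, over a neighbourhood $O$ of $p$ that agrees with it on the whole of $O\cap W$. The germ of the extension at $p$ is unique.

Let $\gamma\in G$ be loxodromic, and choose the coordinate so that $\gamma(z)=\mu z$ with $0<|\mu|<1$. Then $0,\infty\in\Lambda$. Put $x=1/\bar w$. The axis of $\gamma$ is the point $o\in Z$ with $z=x=0$, and
\[ \gamma(z,x)=(\mu z,x/\bar\mu). \]
The function $\tau=zx$ is multiplied by $q=\mu/\bar\mu$, which has modulus one. For small $\varepsilon$ the set
\[ N=\{(z,x)\in\bbC^2\ |\ |zx|<\varepsilon\}\subset Z \]
is thus an invariant neighbourhood of the lines $z=0$ and $x=0$. Given a bidisc about $o$, if $\varepsilon$ is small then each $\gamma$-orbit in $N$ meets the bidisc in a non-empty string of consecutive points. So an equivariant meromorphic germ at $o$ continues uniquely to an equivariant object over $N$.

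The following is a normal form of Poincar\'e--Dulac type. It retains every term that is resonant in modulus, and so involves no small divisors.

\begin{lemma}\label{th:normal}
For small $\varepsilon$, the bundle $V$ has a meromorphic frame over $N$, which is a holomorphic frame where $z\neq0$, and in which $\gamma$ acts by
\[ (z,x,v)\mapsto(\mu z,x/\bar\mu,R(zx)v). \]
The matrix $R(\tau)$ is holomorphic and invertible for $|\tau|<\varepsilon$, and the eigenvalues of $R(0)$ have modulus in $(|\mu|,1]$.
\end{lemma}
\begin{proof}
In a holomorphic frame near $o$, the action of $\gamma$ is given by a matrix $C(z,x)$. Write $C_0=C(0,0)$ as a sum of diagonal blocks $C_i$, where the eigenvalues of $C_i$ have modulus $r_i$ and the $r_i$ are distinct. Call a term $z^ax^bH_{ij}$ in the $(i,j)$ block {\em resonant} if $|\mu|^{a-b}r_j=r_i$. The operator $H\mapsto(H\circ\gamma)C_0-C_0H$ acts on the coefficient of such a term by
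\[ H_{ij}\mapsto\mu^a\bar\mu^{-b}H_{ij}C_j-C_iH_{ij}. \]
On non-resonant terms it is invertible, and the inverse is bounded by a fixed multiple of $(1+|\mu|^{a-b})^{-1}$. For large $|a-b|$ this follows from a Neumann series. For each of the finitely many other values of $a-b$ it follows from the compactness of the circle of radius $|\mu|^{a-b}$.

Let $Y$ be the Banach algebra of matrix power series in $z,x$ with summable coefficients and no constant term. Let $Y_{\rm res}\subset Y$ consist of the resonant series. Let $Y'$ consist of the series $H$ with only non-resonant terms and with $\|H\|+\|H\circ\gamma\|<\infty$, and give it this norm. We have shown that
\[ Y'\oplus Y_{\rm res}\to Y,\qquad (H,K)\mapsto(H\circ\gamma)C_0-C_0H-K \]
is an isomorphism. After rescaling $z$ and $x$, the series $C-C_0$ is as small as we like in $Y$. The implicit function theorem then gives a small solution $(H,K)$ of
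\[ (1+H\circ\gamma)C=(C_0+K)(1+H). \]
So in a new holomorphic frame $\gamma$ acts by the resonant series $C_0+K$.

Write $r_i=\tilde r_i|\mu|^{n_i}$ with $n_i\in\bbZ$ and $\tilde r_i\in(|\mu|,1]$. A resonant term has $a-b=n_i-n_j$. Multiplying the $i$th block of coordinates by $z^{-n_i}$ changes $z^ax^bH_{ij}$ to $\mu^{-n_i}(zx)^bH_{ij}$. The action is now given by a holomorphic function $R$ of $zx$. A resonant term with $b=0$ and $i\neq j$ has $n_i>n_j$. Hence $R(0)$ is block triangular, with diagonal blocks $\mu^{-n_i}C_i$, and its eigenvalues have moduli $\tilde r_i$. Finally, the frame continues to $N$ by equivariance.
\end{proof}

Choose such frames for $V$ and $V'$. For $z\in D$ fix a non-zero $e\in\ell_z$, and let $a_z(\tau)$ and $a'_z(\tau)$ be the column vectors representing $\alpha(e)$ and $\alpha'(e)$ at the point with coordinates $(z,\tau/z)$. They are holomorphic on the whole disc $|\tau|<\varepsilon$, because the definition of $\alpha$ puts no condition on $w$. For $x=1/\bar w$ with $w\in D$ fix a basis of $\ell_w$, and let $b_x(\tau)$ and $b'_x(\tau)$ be the row vectors representing $\beta$ and $\beta'$ at $(\tau/x,x)$. They are holomorphic on the same disc, apart from a possible pole at $\tau=0$. Equation (\ref{eq:basic}) says that $b_xa_z=b'_xa'_z$ at the single value $\tau=zx$.

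\begin{prop}\label{th:sep}
For all such $z$ and $x$, the identity
\[ b_x(\tau)a_z(\tau)=b'_x(\tau)a'_z(\tau) \]
holds for every $\tau$ with $0<|\tau|<\varepsilon$.
\end{prop}
\begin{proof}
Fix $z$ and $x$. Let $a$ be the column $(a_z,a'_z)$, and let $b$ be the row $(b_x,-b'_x)$ multiplied by a power of $\tau$ that makes it holomorphic. Define an operator on $\bbC^4$-valued functions by
\[ (Tf)(\tau)=(R\oplus R')(\tau/q)\,f(\tau/q). \]
By equivariance, $T^na$ is a constant multiple of $(a_{\mu^nz},a'_{\mu^nz})$. Put
\[ f_n(\tau)=b(\tau)(T^na)(\tau)=\sum_{j\geq0}p_j(n)\tau^j,\qquad n\geq0. \]
Applying (\ref{eq:basic}) at the point $(\mu^nz,x)$ gives $f_n(\mu^nzx)=0$ for large $n$. Since $|q|=1$, there is a constant $B$ such that $|f_n|\leq B^{n+1}$ on $|\tau|\leq\varepsilon/2$. By Cauchy's estimates, for each fixed $r$,
\begin{equation}\label{eq:asymp}
\sum_{j<r}p_j(n)(zx)^j\mu^{jn}=O(B^n|\mu|^{rn})\quad{\rm as}\ n\to\infty.
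\end{equation}

The operator $T$ acts invertibly on $j$-jets at $\tau=0$. Its eigenvalues there are those of $R(0)\oplus R'(0)$ multiplied by powers of $q$. So for all $n\geq0$ the sequence $p_j(n)$ is a finite linear combination of terms $n^d\lambda^n$ with $|\mu|<|\lambda|\leq1$. In particular it has at most polynomial growth. If it is not identically zero then
\begin{equation}\label{eq:growth}
\limsup_{n\to\infty}|p_j(n)|^{1/n}>|\mu|,
\end{equation}
because its generating function has a pole at one of the points $1/\lambda$.

Suppose that $j$ is the least index with $p_j\not\equiv0$. Choose $r>j$ with $B|\mu|^r<|\mu|^{j+1}$ and divide (\ref{eq:asymp}) by $(zx)^j\mu^{jn}$. This gives $p_j(n)=O(n^d|\mu|^n)$ for some $d$, contradicting (\ref{eq:growth}). Hence every $p_j$ vanishes identically. Taking $n=0$ gives $ba\equiv0$.
\end{proof}

\begin{cor}\label{th:local}
Suppose that neither $V_+$ nor $V_-$ extends at $o$. For small $\varepsilon$ there is a $\gamma$-equivariant meromorphic map $u_\gamma:V\to V'$ over $N$ that satisfies (\ref{eq:u}) and is a holomorphic isomorphism where $zx\neq0$. In the frames of Lemma~\ref{th:normal} it is a function $U(zx)$.
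\end{cor}
\begin{proof}
If the vectors $a_z(\tau)$ were all proportional over the field of meromorphic functions of $\tau$, any one of them would span an extension of $V_+$. So two of them are the columns of a matrix $a(\tau)$ that is invertible over this field. Similarly two of the $b_x$ are the rows of an invertible matrix $b(\tau)$. Let $a'$ and $b'$ be the corresponding matrices for $V'$. By Proposition~\ref{th:sep} we have $b'a'=ba$, so $a'$ and $b'$ are invertible too. Put
\[ U=a'a^{-1}=(b')^{-1}b. \]
The proposition gives $b'a'_z=ba_z$ and $b'_xa'=b_xa$ for all $z$ and $x$. These say that $Ua_z=a'_z$ and $b'_xU=b_x$, which is (\ref{eq:u}). Shrink $\varepsilon$ so that $U$ is holomorphic and invertible for $\tau\neq0$.

If $V_+$ does not extend at a point of $\overline{Z_+}$, then at most one meromorphic germ there satisfies $u\alpha=\alpha'$. Indeed the kernel of a non-zero difference of two such germs would be an extension. Applied at $o$, this shows that $u_\gamma$ is equivariant.
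\end{proof}

\section{Analytic continuation}\label{sec:ext}
We will use the cross theorem of Siciak and Zahariuta in its meromorphic form \cite[Theorems 1.1 and 1.3]{JPfExt}. For a non-empty open subset $B_0$ of a disc $B$, let $h_{B_0}$ be the regularised supremum of the subharmonic functions on $B$ that are at most $1$ on $B$ and at most $0$ on $B_0$. It is subharmonic, zero on $B_0$, and less than $1$ on $B$. Given two such pairs $B_0\subset B$ and $W_0\subset W$, the theorem states that a meromorphic function on $(B_0\times W)\cup(B\times W_0)$ extends meromorphically to the open set
\[ \{(z,w)\in B\times W\ |\ h_{B_0}(z)+h_{W_0}(w)<1\}. \]

\begin{lemma}\label{th:cross}
Let $p\in\Lambda$ and let $W\subset S^2_\infty-\{p\}$ be open and connected. Let $f$ be a meromorphic section, or a line sub-bundle, of a holomorphic bundle on $Z$, defined over $(D\times W)\cap Z$. If $f$ extends at one point of $\{p\}\times W$, then it extends at every point of $\{p\}\times W$. The same is true with the two factors exchanged.
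\end{lemma}
\begin{proof}
Using a chain of discs, we may assume that $W$ is a disc whose closure misses $p$. Choose a disc $B$ about $p$, disjoint from $W$, and a disc $W_0\subset W$ such that $f$ extends to $B\times W_0$. Trivialise the bundle over $B\times W$ and apply the cross theorem, with $B_0=D\cap B$, to the components or the slope of $f$. A connected set with more than one point is non-thin at each point of its closure \cite[Theorem 3.8.3]{RanPot}. For the set $D$ this means that
\[ h_{B_0}(p)=\limsup_{D\ni z\to p}h_{B_0}(z)=0. \]
So the domain of the extension contains $\{p\}\times W$.
\end{proof}

In the next two results we assume that $m=m'$ and $\chi^2=1$, so that $u_c$ is defined.

\begin{lemma}\label{th:limit}
Let $g\geq2$. If $u_c$ extends at $o$, then it extends holomorphically at every point of $D\times\Lambda$ and $\Lambda\times D$.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat $D\times\Lambda$. By equivariance $u_c$ extends to $N$. If $p\in\Lambda-\{0\}$, then $N$ contains the geodesics from $p$ to all points of $D$ near $0$. Lemma~\ref{th:cross} shows that $u_c$ extends at every point of $D\times\{p\}$. This also holds for $p=0$, since $G$ moves $0$. The extension is $G$-equivariant, and it remains to show that it has no poles on $D\times\Lambda$.

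If the polar curve contained an open piece of a line $D\times\{p\}$ with $p\in\Lambda$, it would contain the whole line and all of its translates. These accumulate on $D\times\{p\}$, which is impossible for an analytic curve. So $w$ is an open map on each branch of the polar curve through a point of $D\times\Lambda$. The orbit $G\infty$ is dense in $\Lambda$. If there were such a branch, there would therefore be a pole on $D\times G\infty$, and hence a pole at some $(z,\infty)$ with $z\in D$. The poles $(\mu^nz,\infty)$ accumulate at $o$. The polar curve in $N$ would then contain the line $w=\infty$, which we have just excluded.
\end{proof}

\begin{prop}\label{th:remove}
Let $g\geq2$ or let $M$ be a solid torus, and let $k>1-g$. If $u_c$ extends holomorphically at every point of $D\times\Lambda$ and $\Lambda\times D$, then it extends to a holomorphic isomorphism over $Z_+\cup Z_-$.
\end{prop}
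\begin{proof}
By symmetry it is enough to extend $u=u_c$ to $Z_+$. The linear maps $V\to V'$ with determinant $c$ that take $\alpha$ to $\alpha'$ form a $G$-equivariant holomorphic affine bundle over $Z_+$, modelled on the line bundle
\[ \cK={\rm Hom}(V/V_+,\ell_+)=\ell_+^2\otimes L^{2m}. \]
Both $u$ and its extension near $D\times\Lambda$ are sections of this affine bundle.

When $g\geq2$ we need a distortion estimate. Keep $\infty\in\Lambda$, and let $\rho|dz|$ be the hyperbolic metric of $D$. Then $\rho\to\infty$ at each finite point of $\Lambda$. Let $z\in D$ and $w$ lie in a fixed compact subset of $\bbC-\Lambda$. There is a constant $C$ such that for all $h\in G$
\begin{equation}\label{eq:dist}
C^{-1}\leq\left|\frac{h'(w)}{h'(z)}\right|\leq C,\qquad |h'(z)|=\frac{\rho(z)}{\rho(hz)}\leq\frac{C}{\rho(hz)}.
\end{equation}
The first estimate holds because the ratio is $1$ or $|z-h^{-1}\infty|^2/|w-h^{-1}\infty|^2$, and $h^{-1}\infty\in\Lambda$.

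\smallskip
{\em Step 1. There are no poles in $D\times D$.} Suppose that the reduced polar curve $P\subset D\times D$ is non-empty. It lies in $\Sigma$, so it is closed and misses the diagonal. It also misses a neighbourhood of $D\times\Lambda$. Hence $z:P\to D$ is a finite branched cover and $P/G$ is compact.

Let $g\geq2$, and let $w_1(z),\dots,w_d(z)$ be the points of $P$ over $z$. The identity $|hz-hw|^2=|h'(z)h'(w)||z-w|^2$, together with (\ref{eq:dist}) and the compactness of $P/G$, gives $|w_i(z)-z|\leq C/\rho(z)$. If $d\geq2$, the discriminant $\prod_{i<j}(\bar w_i-\bar w_j)^2$ is a non-zero holomorphic function on $D$ that tends to zero at every finite boundary point. Extend it by zero to $\bbC$. By Rad\'o's theorem, a continuous function that is holomorphic off its zero set is holomorphic. We obtain a non-zero entire function vanishing on $\Lambda-\{\infty\}$, which is impossible as $\Lambda$ is perfect. So $d=1$ and $P$ is a graph over $D$.

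For a solid torus, $\ln|zx|$ is a harmonic function on the compact curve $P/G$. So each of the finitely many components of $P$ is a graph $zx={\rm constant}$. Replace $P$ by one component and $G$ by its stabiliser. This multiplies $k$ by a positive integer and leaves $g=1$.

In both cases $z$ now identifies $P/G$ with $D/G$. Let $n\geq1$ be the order of the pole along $P$. Its leading coefficient is a non-zero invariant holomorphic section of $\cK\otimes\nu^n$ over $P$, where $\nu$ is the normal bundle. Let $T_z$ and $T_w$ be the pull-backs of the holomorphic tangent bundle of $S^2_\infty$ by $z$ and $w$. Since $P$ is a graph, $\nu\cong\overline{T_w}$. The invariant form $dz\,dw/(z-w)^2$ gives a smooth isomorphism $T_w\cong T_z^*$. Hence $\nu$ has degree $2-2g$ on $P/G$. The degree of $L^{2m}$ is continuous in $m$, so it is zero. Therefore
\[ 0\leq\deg(\cK\otimes\nu^n)=-2k+n(2-2g)\leq2(1-g-k), \]
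contrary to the hypothesis on $k$.

\smallskip
{\em Step 2. The map $u$ extends over $D\times W$ for each component $W$ of $S^2_\infty-\overline D$.} Such components occur only when $g\geq2$. They are simply connected, since $\overline D$ is connected. We use moment integrals, as in the classical extension theorems of Hartogs and Levi.

For each sufficiently small disc $B\subset D$, the extensions along $B\times\Lambda$ patch together on the product of $B$ with a neighbourhood of $\Lambda$. Thus $u$ is holomorphic for $z\in B$ and for $w\neq z$ outside a compact set $K_B\subset S^2_\infty-\overline D$. This set meets only finitely many components of $S^2_\infty-\overline D$.

Fix $W$ and a Riemann map $\varphi$ from $W$ to the unit disc. Since $B\times W$ is Stein, the affine bundle has a holomorphic section $v$ over it. Trivialise $L^{2m}$ over $B\times W$ by the square of (\ref{eq:frame}), so that $u-v$ takes values in $\ell_z^2$. For $n\geq0$ define
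\[ I_n(z)=\oint(u-v)(z,w)\,\overline{\varphi(w)}^{\,n}\,d\bar w\in\ell_z^2, \]
integrating over a curve $|\varphi|={\rm constant}$ that surrounds $K_B\cap W$. This is a holomorphic section of $\ell^2$ over $B$. By Cauchy's theorem it is independent of $v$ and of the contour. Another branch of $\arg(z-w)$ multiplies it by a constant of modulus one. Give $\ell$ the pull-back of a Hermitian metric on $S$ whose curvature is a constant multiple of the hyperbolic area form. Then $|I_n|$ is a well-defined function on all of $D$. We claim that
\begin{equation}\label{eq:moment}
|I_n|\leq C/\rho.
\end{equation}

Choose finitely many of the discs $B$, each with a compact subset, such that the $G$-translates of these subsets cover $D$. For each of these discs, and each of the finitely many components meeting $K_B$, fix a section $v$ and a contour. Then $u-v$ is bounded for $z$ in the compact subsets and $w$ on the contours. Let $z=hz_0$, with $z_0$ in the compact subset of $B$. If $h^{-1}W$ misses $K_B$ then $I_n(z)=0$. Otherwise compute $I_n(z)$ using the images under $h$ of the section and the contour chosen for $h^{-1}W$. By (\ref{eq:geod}), $h$ shifts the parameter $t$ on the geodesic $(z_0,w)$ by $\frac12\ln|h'(w)/h'(z_0)|$. By (\ref{eq:dist}) it therefore changes the frame (\ref{eq:frame}) by a bounded factor, and the integrand stays bounded. The image contour has Euclidean length at most $C/\rho(z)$, again by (\ref{eq:dist}). This proves (\ref{eq:moment}).

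The bundle $\ell^2$ has degree $-2k$ and $S$ has area $4\pi(g-1)$. Writing $\Delta$ for the Euclidean Laplacian, we get $\Delta\ln|I_n|\geq\frac{k}{g-1}\rho^2$ unless $I_n\equiv0$. Also $\Delta\ln\rho=\rho^2$. So the function
\[ \sigma=\ln|I_n|-\frac{k}{g-1}\ln\rho\ \leq\ \ln C-\frac{k+g-1}{g-1}\ln\rho \]
is subharmonic on $D$, or identically $-\infty$. Since $k>1-g$, it tends to $-\infty$ at every finite boundary point. Extended by $-\infty$ to $\bbC$, it is upper semicontinuous and satisfies the local sub-mean inequality. It equals $-\infty$ on the open set $W$, and hence everywhere.

Thus all the $I_n$ vanish. In the coordinate $\bar\varphi$, the Laurent series of the 1-form $(u-v)\,d\bar w$ near the unit circle has no negative powers. So $u$ extends holomorphically to $B\times W$. Together with Step 1 this extends $u$ to $Z_+$, and the extension is invertible because its determinant is $c$.
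\end{proof}

Applying these results to a single monopole verifies the hypothesis of Corollary~\ref{th:local}.

\begin{cor}\label{th:noext}
Let $g\geq2$ and $k>1-g$. If the monopole is non-abelian, then $V_+$ extends at no point of $Z$ with $z\in\Lambda$, and $V_-$ extends at no point with $w\in\Lambda$.
\end{cor}
\begin{proof}
Reversing geodesics and applying the quaternionic structure of $E$ gives an anti-holomorphic automorphism of $\cE$ covering $(z,w)\mapsto(w,z)$. It exchanges the two lines of decaying solutions, so the two statements are equivalent.

Suppose that $V_+$ extends at $(p,w)$ with $p\in\Lambda$. By Lemma~\ref{th:cross} it extends at $(p,w)$ for every $w\neq p$. The set of such $p$ is non-empty, open in $\Lambda$ and $G$-invariant, so it is the whole of $\Lambda$. Hence both $V_+$ and $V_-$ extend at $o$. Take the second monopole equal to the first, and take $c=-1$. The map $u_{-1}$ is $1$ on $V_+$ and $-1$ on $V_-$, so it extends at $o$. By Lemma~\ref{th:limit}, Proposition~\ref{th:remove} and Lemma~\ref{th:ward}, it comes from a parallel endomorphism of $E$ that commutes with $\Phi$ and has eigenvalues $\pm1$. So the monopole is abelian.
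\end{proof}

\section{Recovering the monopole}\label{sec:rec}
It remains to control the determinant of $u_\gamma$. This is the step that recovers the mass.

\begin{prop}\label{th:det}
Under the hypotheses of Theorem~\ref{th:main} we have $m=m'$ and $\chi^2=1$. Moreover, for some $c\in\bbC^*$ the map $u_c$ extends holomorphically at every point of $D\times\Lambda$ and $\Lambda\times D$.
\end{prop}
\begin{proof}
We begin with an observation. Suppose that $u_\gamma$ exists and that $\delta=\det u_\gamma$ is holomorphic and non-zero at $o$. The element $\gamma$ translates its axis by the distance $-\ln|\mu|$, so it acts on the fibre of $L^{2(m-m')}$ at $o$ by $|\mu|^{\pm2(m-m')}$. Since $\delta$ is invariant for the action twisted by $\chi^{-2}$, we get $m=m'$ and $\chi(\gamma)^2=1$. Then $\delta$ is a $\gamma$-invariant holomorphic function, and its Taylor series shows that it is a function of $zx$.

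\smallskip
{\em The case $g\geq2$.} Corollaries~\ref{th:noext} and~\ref{th:local} provide $u_\gamma$. Let $h\in G$ lie outside the stabiliser of $\{0,\infty\}$. Two loxodromic elements of a discrete group cannot share exactly one fixed point, so $h\{0,\infty\}$ is disjoint from $\{0,\infty\}$. The point $p$ with $(z,w)=(h0,\infty)$ lies in both $N$ and $hN$. There $u_\gamma$ and its translate $h\cdot u_\gamma$ both take $\alpha$ to $\alpha'$. Since $V_+$ does not extend at $p$, the uniqueness noted in the proof of Corollary~\ref{th:local} shows that they agree near $p$. In particular $\delta=h\cdot\delta$ near $p$.

The divisor of $\delta$ is $n_1\{z=0\}+n_2\{w=\infty\}$ for some integers $n_1,n_2$. Near $p$ this is $n_2\{w=\infty\}$, whereas the divisor of $h\cdot\delta$ is $n_1\{z=h0\}$. So $n_1=n_2=0$, and the observation applies. Now $h\cdot\delta=\chi(h)^{-2}\,\delta\circ h^{-1}$ is constant on the line $z=h0$. Hence so is $\delta$ near $p$. Being a function of $zx$, it is therefore a constant $c$. It follows that $\chi(h)^2=1$. This holds for all $h$ outside a proper subgroup, so $\chi^2=1$. Thus $u_\gamma$ is an extension of $u_c$ at $o$, and Lemma~\ref{th:limit} finishes this case.

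\smallskip
{\em The solid torus.} Here $G=\langle\gamma\rangle$, $D=\bbC^*$ and $k>0$. A $\gamma$-equivariant holomorphic line bundle over $\bbC$ has degree zero on $\bbC^*/G$, because $\gamma$ acts by a nowhere vanishing entire function. The restriction of $V_+$ to the line $x=0$ is isomorphic to $\ell$, which has degree $-k$. So this restriction does not extend as a sub-bundle across $z=0$. It follows that $V_+$ does not extend at $o$, and that the vectors $a_z(0)$ span $\bbC^2$. The vectors $a'_z(0)$ span for the same reason, and by symmetry $V_-$ does not extend at $o$. Corollary~\ref{th:local} now provides $u_\gamma$.

The equation $Ua_z=a'_z$ shows that $U$ is holomorphic and invertible at $\tau=0$. So $u_\gamma$ is a holomorphic isomorphism where $z\neq0$. By symmetry and uniqueness the same is true where $x\neq0$, and by Hartogs' theorem it is true on $N$. The observation gives $m=m'$, $\chi^2=1$ and $\delta=\delta(zx)$. In the same way $\gamma^{-1}$ gives a holomorphic solution $\tilde u$ of (\ref{eq:u}) over a neighbourhood $|zx|>1/\varepsilon$ of the lines $z=\infty$ and $w=0$. Its determinant $\tilde\delta$ is a holomorphic function of $1/(zx)$. We must show that $\delta$ and $\tilde\delta$ are the same constant.

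Over $\Sigma$, the maps $\alpha$ and $\beta$ form an exact sequence $0\to\ell_+\to V\to\ell_-\to0$, and likewise for $V'$. The resulting isomorphism $\det V\cong\ell_+\otimes\ell_-\cong\det V'$ is a $G$-invariant holomorphic function $\kappa$ on $\Sigma$. Any holomorphic solution of (\ref{eq:u}) has determinant $\kappa$ on $\Sigma$. So $\kappa=\delta$ for small $|zx|$ and $\kappa=\tilde\delta$ for large $|zx|$.

Choose $\vartheta\in\bbR$ with $|\mu|^{i\vartheta}=q$. For each $r>0$ the graph $x=r|z|^{i\vartheta}/z$ is $G$-invariant. Its quotient is a torus on which $z$ and $x$ induce the same orientation. The bundle ${\rm Hom}(\ell_+,\ell_-)$ has degree $2k\neq0$ on this torus, so $\psi$ vanishes somewhere on it. Thus $|zx|$ takes every positive value on $\Sigma$. As $\Sigma/G$ has countably many irreducible components, $\ln|zx|$ is non-constant on the normalisation $\Sigma_0$ of one of them. It is proper and harmonic there, so it maps $\Sigma_0$ onto $\bbR$. The subharmonic function
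\[ \ln|\kappa-\delta(0)|-\tfrac12\ln|zx| \]
on $\Sigma_0$ tends to $-\infty$ both as $|zx|\to0$ and as $|zx|\to\infty$. By the maximum principle it is identically $-\infty$. Hence $\delta$ and $\tilde\delta$ are both equal to $c=\delta(0)$, and $u_\gamma$ and $\tilde u$ are the required extensions of $u_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Propositions~\ref{th:det} and~\ref{th:remove} the masses agree, and $V\cong V'$ over $Z_+\cup Z_-$. Hence $\cE\cong\cE'$ there. Lemma~\ref{th:ward} gives a gauge equivalence $u$ of the lifted monopoles. For $h\in\Gamma$, acting in the original way on $E$ and $E'$, the map $u^{-1}(h\cdot u)$ is a gauge transformation preserving a non-abelian monopole. It is therefore $\pm1$. These signs form a character of $\Gamma$, and after twisting by it $u$ descends to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cc}]
(i) Let $m_i$ and $k_i$ be the masses and charges of the non-abelian monopole at the boundary components. Then
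\begin{equation}\label{eq:energy}
\int_M|d_A\Phi|^2=\lim_{y_0\to0}\int_{y=y_0}\langle\Phi,F_A\rangle=2\pi\sum_im_ik_i.
\end{equation}
The first equality is Stokes' theorem. For the second, the curvature of an eigenline of $\Phi$ differs from the corresponding diagonal entry of $F_A$ by $O(|d_A\Phi|^2)$, and $|\Phi|-m_i=O(y^{1+\epsilon})$. The surface $y=y_0$ has area $O(y_0^{-2})$, so the error in the Chern--Weil formula is $O(y_0^{2\epsilon})$.

A non-zero parallel Higgs field would make the monopole abelian, so (\ref{eq:energy}) is positive and some $k_i>0$. Either $M$ is a solid torus, or $\Gamma$ is non-elementary and every boundary component has genus at least two. Theorem~\ref{th:main} applies to a component of positive charge.

(ii) Fix one boundary component. The splitting of the lifted monopole gives $V=V_1\oplus V_2$ over $Z$, where $V_1$ comes from the summand whose limit over $D$ is $\ell$. Then $\alpha:\ell_+\to V_1$ and $\beta:V_1\to\ell_-$ are isomorphisms, and likewise for $V'$. By (\ref{eq:basic}), the maps $\alpha'\alpha^{-1}$ over $Z_+$ and $(\beta')^{-1}\beta$ over $Z_-$ patch to an isomorphism $V_1\cong V'_1$. Since $V_2=V_1^*\otimes L^{-2m}$ and $m=m'$, we get $\cE\cong\cE'$ over $Z_+\cup Z_-$. Lemma~\ref{th:ward} completes the proof.
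\end{proof}

\section{Conclusion}
The holographic image gives only one matrix coefficient of the scattering along geodesics that return to $D$. A closed geodesic separates this coefficient into its two factors, and these determine the monopole. We end with some comments on the scope of the argument.

(i) The holographic image does not determine a solution that is defined only near the boundary. Let $S$ be a closed hyperbolic surface with metric $\rho^2|dz|^2$, and give $S\times\bbR$ the hyperbolic metric $ds^2+\cosh^2\!s\,\rho^2|dz|^2$. On $E=K_S^{1/2}\oplus K_S^{-1/2}$, with Levi-Civita connection $A_0$ and in the standard unitary frame, put
\[ A=A_0+\frac{f(s)\rho}{2}\left(\begin{array}{cc}0&d\bar z\\-dz&0\end{array}\right),\qquad
\Phi=\left(\begin{array}{cc}i\phi(s)&0\\0&-i\phi(s)\end{array}\right). \]
The Bogomolny equation becomes $f'=-2\phi f$ and $2\phi'\cosh^2s=-(1+f^2)$. For $b=2m+1$ it is solved on $s>s_0$ by
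\[ f=\frac{b\cosh s}{\sinh b(s-s_0)},\qquad 2\phi=b\coth b(s-s_0)-\tanh s. \]
These are analogues of the spherically symmetric monopole. For all $m>0$ and all $s_0$ they are regular at $s=\infty$ and have the same holographic image. They blow up at $s=s_0$. Their charge is $1-g$, exactly the value at which both steps of Proposition~\ref{th:remove} fail. We do not know whether the hypothesis $k>1-g$ in Theorem~\ref{th:main} is needed for solutions that are smooth on the whole of $M$.

(ii) In \cite{NorBou} Norbury asks how the mass can be recognised in the boundary data. Theorem~\ref{th:main} shows that, under its hypotheses, the mass is determined by the germ of $F_\infty$ at one point. It is detected by the action of a loxodromic element on $\det V=L^{-2m}$. This uses the fundamental group in an essential way, since charge one monopoles on $\bbH^3$ with the same centre have the same holographic image for every mass.

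(iii) Lemma~\ref{th:normal} and Proposition~\ref{th:sep} hold for bundles of any rank. The group $SU(2)$ is used mainly through the fact that (\ref{eq:u}) and a determinant specify $u$. It would be interesting to know what replaces this for other gauge groups. We also leave open the case of a torus boundary component with parabolic stabiliser, where there is no closed geodesic, and that of metrics of variable curvature, where there is no twistor space.

\end{document}
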